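# Gravitational Waves from the End of Parametric Resonance of a Spectator Scalar Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the gravitational wave spectrum of a spectator scalar $\chi$ with an inflaton portal coupling $\sigma\phi^2\chi^2$, from the infrared tail through the peak, in the regime where backreaction is negligible. Keeping the unequal-time correlations of the source, we show that the spectrum factorizes at all frequencies well below the redshifted inflaton mass, with a controlled error. One factor is a convolution of the final occupation numbers. The other is an explicit integral over the Mathieu characteristic exponent and requires no evolution of mode functions. Waves well inside the horizon are emitted when the modes leave the last instability band. This gives an $f^2$ law, cut off by the convolution, with a closed-form coefficient. We also obtain a sum rule and a sharp upper bound for the total radiated energy. The infrared tail is $f^3$ and the peak amplitude scales as $T_{\rm reh}^{4/3}$, correcting the $f^5$ and $T_{\rm reh}^{8/3}$ laws recently reported for this model.

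## 1 Introduction

Gravitational waves (GWs) emitted between inflation and nucleosynthesis reach us almost unscattered, and so preserve a record of reheating. Parametric resonance of a field coupled to the inflaton [1] is among their best studied sources [2–4]. The spectrum is nevertheless usually found numerically, because it depends on a rapidly oscillating source at unequal times.

Garcia, García-Vega and Verner [5] recently studied a spectator with action

$$
\mathcal S_\chi=\int d^4x\sqrt{-g}\left[-\frac12(\partial\chi)^2-\frac12\left(m_\chi^2+\sigma\phi^2\right)\chi^2-\frac{\lambda_\chi}{4!}\chi^4\right] \tag{1.1}
$$

at $\sigma/\lambda\gg1$, where $\lambda$ normalizes the inflaton potential. They wrote the GW spectrum as a convolution of the frozen spectator spectrum times a time integral. Their factorization uses equal-time contractions and is justified for $k\ll k_{\rm end}$, the comoving Hubble scale at the end of inflation. It also requires a numerical transfer function. For $k\gtrsim k_{\rm end}$, where the signal peaks, they rely on lattice simulations.

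Several other analytic results are relevant. Dufaux et al. [3] derived the unequal-time formula, treated individual bursts of broad resonance, and showed that adiabatic waves with a particle-like dispersion relation do not radiate. Figueroa and Torrentí [4] obtained peak scalings with coefficients fitted to the lattice. Armendariz-Picon [6] formulated the portal model in the in-in formalism and evaluated it numerically. More recent work treats graviton emission in inflaton decays [7, 8] and the response of a Mathieu medium in flat spacetime [9]. The infrared slopes $f^3$ and $f$ are known consequences of causality [3, 10, 11].

In this work we perform the time integrals analytically for $\lambda_\chi=0$. The small parameter is the ratio of the Hubble rate to the inflaton mass when the resonance ends, which is of order $\sqrt{\lambda/\sigma}$. We use the picture of modes drifting through instability bands [12, 13], and the Airy description of a band edge, which is standard for slowly perturbed periodic potentials [14].

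Our central result is the master formula (4.11). It takes the same frozen spectrum as input as Ref. [5], but it covers the peak, has an explicit time factor, and comes with an error estimate uniform in frequency. Its high-frequency limit (5.2) and the sum rule (6.4) are in closed form. We know of no earlier derivation of these results.

Section 2 sets up the model and states our assumptions. Section 3 constructs the modes near the band edge, and Section 4 derives the master formula. We evaluate its time factor in Section 5, discuss the signal in Section 6, and conclude in Section 7. We set $\hbar=c=1$, and $M_P$ is the reduced Planck mass.

## 2 Reheating and the Spectator Field

### 2.1 Background

After inflation the inflaton oscillates in a quadratic minimum with mass $m=\sqrt{2\lambda}\,M_P$:

$$
\phi=\Phi\sin z,\qquad z=mt,\qquad \Phi\propto a^{-3/2},\qquad 3M_P^2H^2=\tfrac12m^2\Phi^2 . \tag{2.1}
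$$

It later decays to radiation at a rate $\Gamma_\phi$. We define $a_{\rm reh}$ as the point where the extrapolated laws $\rho_\phi\propto a^{-3}$ and $\rho_R\propto a^{-4}$ meet. Their common value is $\rho_{\rm reh}=\pi^2g_{\rm reh}T_{\rm reh}^4/30$, and we set $k_{\rm reh}=a_{\rm reh}(\rho_{\rm reh}/3M_P^2)^{1/2}$. This $T_{\rm reh}$ differs from that of Ref. [5] by a factor of order one.

### 2.2 Mode Equation and Band Exit

With $\mu=m_\chi/m$, the rescaled modes $Y_p=a^{3/2}\chi_p$ obey

$$
\partial_z^2Y_p+(A-2q\cos2z)Y_p=0,\qquad q=\frac{3\sigma}{4\lambda}\frac{H^2}{m^2},\qquad A=2q+\mu^2+\frac{p^2}{a^2m^2}. \tag{2.2}
$$

The omitted terms are of order $H^2/m^2$ and periodic in the inflaton phase. They can be absorbed in the averaging of Section 3.2 and do not affect the leading result.

Let $\mathsf a_j(q)$ and $\mathsf b_j(q)$ be the Mathieu characteristic values. As $q$ decreases, the last band that a long-wavelength mode crosses is $\mathsf b_1<A<\mathsf a_1$. The mode $p=0$ leaves it at the time $t_e$ defined by

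$$
\mathsf b_1(q_e)=2q_e+\mu^2 . \tag{2.3}
$$

The subscript $e$ always refers to this exit. We introduce

$$
\epsilon=\frac{H_e}{m}=\sqrt{\frac{4q_e\lambda}{3\sigma}},\quad s=H_e(t-t_e),\quad \hat a=\frac a{a_e},\quad k_e=a_eH_e,\quad \kappa=\frac p{a_em},\quad K=\frac k{a_em}. \tag{2.4}
$$

### 2.3 Regime of Validity

We make four assumptions.

1. The spectator evolves linearly, with $\lambda_\chi=0$ and a homogeneous inflaton. As in Ref. [5], we keep only the direct source $\partial_i\chi\partial_j\chi$.
2. The mass ratio $0<\mu<1$ is fixed, $\epsilon\ll1$, and $\Gamma_\phi\ll H_e$. We drop corrections of relative order $\Gamma_\phi/H_e$.
3. The occupied modes have $\kappa\le\delta$, where $\epsilon\le\delta\ll1$.
4. These modes are amplified in the last band, where the growth exponent is proportional to $1/\epsilon$. The decaying solution, and the amplitude at earlier times, are exponentially small compared with the amplitude at exit.

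Below, the constants implied by $O(\cdot)$ may depend on $\mu$, but not on $k$, $p$, $\epsilon$ or $T_{\rm reh}$.

For the benchmark $\sigma/\lambda=4000$ of Ref. [5], $\epsilon\simeq0.01$ and $a_em\simeq30\,k_{\rm end}$. The spectator spectrum found there peaks near $k_{\rm end}$, which supports assumption 3. Since $\ln n_p$ is of order $1/\epsilon$ and varies with $\kappa^2$, one expects $\delta\sim\sqrt\epsilon$. The derivation does not use this estimate.

## 3 Spectator Modes at the End of the Resonance

### 3.1 Floquet Modes in the Stable Zone

After exit, Eq. (2.2) with frozen coefficients has a solution satisfying

$$
\mathcal F(z+\pi)=e^{-i\pi\omega}\mathcal F(z),\qquad i\left(\mathcal F^*\partial_z\mathcal F-\mathcal F\partial_z\mathcal F^*\right)=1 . \tag{3.1}
$$

Here $\mu\le\omega<1$. The lower bound follows by Sturm comparison, since $A-2q\cos 2z\ge\mu^2$. The exponent is given by the product formula for the Hill discriminant [15],

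$$
\cos^2\frac{\pi\omega}2=\prod_{j=1,3,5,\dots}\frac{(\mathsf a_j-A)(\mathsf b_j-A)}{j^4}. \tag{3.2}
$$

Differentiating the frozen equation with respect to $A$ gives

$$
\partial_z\left(\mathcal F^*\partial_z\partial_A\mathcal F-\partial_z\mathcal F^*\,\partial_A\mathcal F\right)=-|\mathcal F|^2 .
$$

By Eq. (3.1), the bracket changes by $-\pi\,\partial_A\omega$ over one period. Denoting the period average by a bar, we obtain the Hellmann–Feynman relation

$$
\overline{|\mathcal F|^2}=\frac{\partial\omega}{\partial A}\equiv W . \tag{3.3}
$$

Near the edge we use $\nu=1-\omega$. Expanding Eq. (3.2) gives

$$
\nu^2\simeq c\,(\mathsf b_1-A),\qquad W\simeq\frac c{2\nu},\qquad c=\frac4{\pi^2}(\mathsf a_1-\mathsf b_1)\prod_{j=3,5,\dots}\frac{(\mathsf a_j-\mathsf b_1)(\mathsf b_j-\mathsf b_1)}{j^4}. \tag{3.4}
$$

In the stable zone the mode is $m^{-1/2}(\alpha_p\mathcal F_p+\beta_p\mathcal F_p^*)$, with $\mathcal F_p$ continued adiabatically and with constant coefficients. As $q\to0$, $\mathcal F_p$ becomes the usual positive-frequency solution, so $|\beta_p|^2=n_p$ is the final occupation number. For $n_p\gg1$, after absorbing constant phases,

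$$
Y_p=\sqrt{n_p/m}\,\left(\mathcal F_p+\mathcal F_p^*\right). \tag{3.5}
$$

The frozen spectrum of Ref. [5] is $\widetilde\Delta_X^2(p)=p^3n_p/(2\pi^2M_P^2a_{\rm end}m_\chi)$.

### 3.2 Crossing the Band Edge

Equation (3.5) fails at the edge, where $W$ diverges. We now construct a uniform form on a small interval $|s|\le s_0$ that is independent of $\epsilon$.

On this interval the frozen monodromy matrix $M$ has eigenvalues $-e^{\pm i\pi\nu}$ close to $-1$. Hence $-M=e^{\pi G}$, where $G$ is real, traceless, smooth in $(s,\kappa^2)$, and has $\det G=\nu^2$. Since $\mathsf a_1\ne\mathsf b_1$, only one solution is antiperiodic at the edge, and so $G\neq0$.

Floquet's theorem provides a real antiperiodic matrix $P(z,s)$ such that $(Y,\partial_zY)^T=P\mathbf Z$ gives

$$
\partial_z\mathbf Z=(G+\epsilon R)\mathbf Z,\qquad R=-P^{-1}\partial_sP . \tag{3.6}
$$

The substitution $\mathbf Z\to(1+\epsilon U)\mathbf Z$, with $\partial_zU-[G,U]=R-\overline R$, removes the dependence on $z$ at first order. The equation for $U$ can be solved harmonic by harmonic, because the divisors $2j$ and $2j\pm2\nu$ do not vanish for $j\ne0$. Iterating removes the dependence on $z$ to any order. The same averaging justifies the adiabatic solution in the stable zone.

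One off-diagonal entry of $G$ is nonzero. Eliminating one component of $\mathbf Z$ and rescaling the other therefore yields

$$
\epsilon^2\partial_s^2Z+\nu^2Z=0, \tag{3.7}
$$

where a smooth $O(\epsilon)$ correction has been absorbed in $\nu^2$. This equation has a simple turning point $s_p$.

Define the smooth increasing function $\xi(s,\kappa^2)$ by $\frac23\xi^{3/2}=\int_{s_p}^s\nu\,ds$. To any order in $\epsilon$, the solution that grows through the band is a combination of $\mathrm{Ai}(-\epsilon^{-2/3}\xi)$ and its derivative, with smooth coefficients [16]. The Airy integral then gives

$$
Y_p=\sqrt{\frac{n_p}{2\pi\epsilon m}}\int du\;B(z,s,u)\,e^{i(u\xi-u^3/3)/\epsilon},\qquad B=B_0+iuB_1 . \tag{3.8}
$$

The functions $B_0$ and $B_1$ are real, antiperiodic in $z$, and smooth in $(s,\kappa^2,\epsilon)$.

For $\xi>0$, the stationary points $u=\pm\sqrt\xi$ must reproduce Eq. (3.5). This requires $|\mathcal F|^2=|B|^2/(2\sqrt\xi)$. With Eq. (3.3), the normalization is

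$$
\overline{|B|^2}\,\Big|_{u=\pm\sqrt\xi}=2\sqrt\xi\,W\,[1+O(\epsilon)] . \tag{3.9}
$$

## 4 Scalar-Induced Gravitational Waves

### 4.1 Spectral Density

In conformal time the tensor perturbation satisfies

$$
h_{ij}''+2\frac{a'}{a}h_{ij}'-\nabla^2h_{ij}=\frac2{M_P^2}(\partial_i\chi\,\partial_j\chi)^{\rm TT}. \tag{4.1}
$$

Let $\psi_k$ solve $\psi_k''+(k^2-a''/a)\psi_k=0$, with $\psi_k\to e^{ik\eta}$ at late times. The retarded Green's function is

$$
\mathcal G_k(\eta,\eta')=\frac{a(\eta')}{k\,a(\eta)}\,\mathrm{Im}\left[\psi_k(\eta)\psi_k^*(\eta')\right].
$$

Set $p'=|\mathbf k-\mathbf p|$, and let $p_\perp$ be the component of $\mathbf p$ transverse to $\mathbf k$. The two Wick pairings and the polarization sum, which equals $p_\perp^4/2$, give

$$
\Delta_h^2=\frac{2k^3}{\pi^2M_P^4}\int\frac{d^3p}{(2\pi)^3}\,p_\perp^4\left|\int d\eta'\,\mathcal G_k(\eta,\eta')\,\chi_p\chi_{p'}\right|^2 . \tag{4.2}
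$$

We keep the terms of order $n_pn_{p'}$. Terms with fewer powers of the occupation number, including the vacuum divergences treated in Ref. [6], are dropped. The product $\chi_p\chi_{p'}$ is then real up to a constant phase. Averaging over the late-time oscillation, and using $d\rho_{\rm GW}/d\ln k=M_P^2k^2\Delta_h^2/4a^2$, we find

$$
a^4\frac{d\rho_{\rm GW}}{d\ln k}=\frac{k^3}{4\pi^2M_P^2}\int\frac{d^3p}{(2\pi)^3}\,p_\perp^4\,|J|^2,\qquad J=\int\frac{dt}{a^3}\,\psi_k\,Y_pY_{p'} . \tag{4.3}
$$

For $\psi_k=e^{ik\eta}$ this agrees with Eq. (2.22) of Ref. [4].

Write $J=\sqrt{n_pn_{p'}}\,\mathcal J/(mH_ea_e^3)$ and $\Lambda=k/k_e=K/\epsilon$. We will show that

$$
|\mathcal J|=|\mathcal T(k)|+O(\delta)\,\mathcal E(k), \tag{4.4}
$$

where

$$
\mathcal T(k)=2\int_0^\infty\frac{ds}{\hat a^3}\,W\,\psi_k,\qquad \mathcal E(k)=|\psi_k(t_e)|\min\left(1,\Lambda^{-1/2}\right). \tag{4.5}
$$

In $\mathcal T$, the function $W$ is evaluated at $p=0$. Thus the modulus of $\mathcal J$ is independent of the spectator momenta at leading order, although its phase is not.

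Choose a smooth cutoff $\vartheta(s)$, supported in $|s|<s_0$ and equal to one near $s=0$. It splits both $\mathcal J$ and $\mathcal T$ into an edge part and a late part. Earlier times are negligible by assumption 4.

### 4.2 Edge Contribution

In this subsection, primes on $\xi$, $B$, $u$ and $\kappa$ label the second mode. Define $\tau=\int_0^sds/\hat a$, so that $k(\eta-\eta_e)=\Lambda\tau$. The amplitude $\mathcal A=\vartheta\,\hat a^{-3}\psi_ke^{-i\Lambda\tau}$ and its derivatives are $O(|\psi_k(t_e)|)$ for every $k$, as the forms of $\psi_k$ in Section 5 show. Inserting Eq. (3.8),

$$
\mathcal J_{\rm edge}=\frac1{2\pi\epsilon}\int ds\,du\,du'\,\mathcal A\,BB'\,e^{i\Psi/\epsilon},\qquad \Psi=K\tau+u\xi+u'\xi'-\frac{u^3+u'^3}3 . \tag{4.6}
$$

The product $BB'$ is periodic in $z=z_e+s/\epsilon$, and its $j$th harmonic adds $2js$ to $\Psi$. A stationary point would require $2|j|\le\nu_p+\nu_{p'}+K/\hat a$. This is impossible for $j\neq0$, since $s_0$ is small and $K\le2\delta$. We may therefore replace $BB'$ by its average, with an error smaller than any power of $\epsilon$.

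The triangle inequality gives $|\kappa^2-\kappa'^2|\le2\delta K$. Hence $\xi-\xi'=K\zeta(s)$, where $\zeta$ and its derivatives are $O(\delta)$. Substituting $u=w+v$ and $u'=w-v$, and writing $\xi_+=(\xi+\xi')/2$, we obtain

$$
\Psi=K(\tau+v\zeta)+2w\left(\xi_+-v^2\right)-\frac23w^3 . \tag{4.7}
$$

We now apply stationary phase in $(s,w)$ at fixed $v$. The condition $\partial_s\Psi=0$ fixes $w=O(K)$, and $\partial_w\Psi=0$ fixes $s$ through $\xi_+=v^2+w^2$. The critical point is thus unique. Its Hessian has signature zero and determinant $-4(\partial_s\xi_+)^2+O(K^2)$, which stays away from zero as $K\to0$. The stationary phase expansion with parameters [17] is therefore uniform in $K$.

At $K=0$ the critical value of $\Psi$ vanishes for every $v$, so it has the form $K\Theta(v)$ with $\Theta$ smooth. The Gaussian factor $\pi\epsilon/\partial_s\xi_+$ and the Jacobian $2$ then give

$$
\mathcal J_{\rm edge}=\int dv\;b(v)\,e^{i\Lambda\Theta(v)},\qquad \Theta=\Theta_0+O(\delta),\qquad b=b_0+O(\delta)\,|\psi_k(t_e)| . \tag{4.8}
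$$

These estimates also hold for derivatives in $v$. Let $s_v$ solve $\xi(s_v,0)=v^2$. By Eq. (3.9), the leading terms are

$$
\Theta_0=\tau(s_v),\qquad b_0=\frac{\mathcal A\,\overline{|B|^2}}{\partial_s\xi}=\frac{2|v|\,\mathcal A\,W}{\partial_s\xi}. \tag{4.9}
$$

Both are smooth at $v=0$. Since $ds=2v\,dv/\partial_s\xi$ and each $s>0$ is covered twice, $\int dv\,b_0e^{i\Lambda\Theta_0}$ is exactly $\mathcal T_{\rm edge}$.

The correction to the phase cannot be expanded, because $\Lambda\delta$ need not be small. However, the only critical point of $\Theta_0$ is a nondegenerate minimum. By the Morse lemma, a change of variable within $O(\delta)$ of the identity brings $\Theta$ to the form $\Theta_*+\Theta_0$, with a constant $\Theta_*=O(\delta)$. This changes the amplitude by $O(\delta)|\psi_k(t_e)|$. A smooth amplitude integrated against $e^{i\Lambda\Theta_0}$ gains a factor $\min(1,\Lambda^{-1/2})$, and so

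$$
\mathcal J_{\rm edge}=e^{i\Lambda\Theta_*}\,\mathcal T_{\rm edge}+O(\delta)\,\mathcal E . \tag{4.10}
$$

### 4.3 Late-Time Contribution

Away from the edge we use Eq. (3.5). The frequencies in $\mathcal F_p\mathcal F_{p'}$ are $\omega_p+\omega_{p'}+2j$. They stay a finite distance from $\pm K/\hat a$, because $\omega_p+\omega_{p'}$ is at least $2\mu$ and is bounded away from $2$. These terms are negligible to all orders in $\epsilon$, as are the nonzero harmonics of $\mathcal F_p\mathcal F_{p'}^*$.

What remains is the slowly varying part of $\mathcal F_p\mathcal F_{p'}^*$, together with its conjugate. It equals $[W+O(\delta)]e^{i\Lambda\varrho}$, where

$$
\varrho=\frac1K\left(\int_{s_p}^s\nu_p\,ds-\int_{s_{p'}}^s\nu_{p'}\,ds\right),\qquad \partial_s\varrho=\frac{O(\delta)}{\hat a^2}.
$$

Thus $\varrho=O(\delta)$, up to a logarithm in the radiation era. The logarithm is harmless, since $W$ is bounded and $\int ds\,\hat a^{-3}$ converges as a power.

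For $\Lambda\le1$, both $e^{\pm i\Lambda\varrho}$ and $e^{i\Lambda\Theta_*}$ equal $1+O(\delta)$. For $\Lambda>1$, the phases $\Lambda(\tau\pm\varrho)$ have no stationary point. Replacing $\pm\varrho$ by $\Theta_*$ costs a factor $O(\delta\Lambda)$, and two integrations by parts gain a factor $\Lambda^{-2}$. In both cases

$$
\mathcal J_{\rm late}=e^{i\Lambda\Theta_*}\mathcal T_{\rm late}+O(\delta)\,\mathcal E .
$$

Adding Eq. (4.10) establishes Eq. (4.4).

### 4.4 Master Formula

Let $n_\chi=a_e^{-3}\int d^3p\,n_p/(2\pi)^3$. The number of spectator quanta per inflaton quantum is $r_\chi=mn_\chi/(3M_P^2H_e^2)$. Let $\mathcal P(\kappa)=m^3n_p/[(2\pi)^3n_\chi]$ be their momentum distribution, normalized to $\int d^3\kappa\,\mathcal P=1$.

We insert Eq. (4.4) in Eq. (4.3) and divide by $a^4\rho_R=3M_P^2H_e^2a_e^3a_{\rm reh}$. The spectrum in the radiation era is

$$
\boxed{\;\Omega_{\rm GW}(k)=6\pi\,\frac{a_e}{a_{\rm reh}}\,r_\chi^2\,K^3\,\Sigma(K)\left[\,|\mathcal T(k)|^2+O(\delta)\,\mathcal E^2(k)\right]\;} \tag{4.11}
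$$

with

$$
\Sigma(K)=\int d^3\kappa\;\kappa_\perp^4\,\mathcal P(\kappa)\,\mathcal P(|\mathbf K-\boldsymbol\kappa|). \tag{4.12}
$$

This holds on the whole support of $\Sigma$. The time factor depends only on the background, through Eqs. (3.2), (3.3) and (4.5). We show next that $|\mathcal T|$ is proportional to $\mathcal E$ in each asymptotic regime, so that the error there is a relative one.

## 5 The Time Factor

During matter domination we set $y=\hat a^{1/2}$, so that $q=q_e/y^6$ and $ds=2y^2dy$. For $k\gg k_{\rm reh}$ the tensor mode is $\psi_k=e^{ik\eta}(1+i/k\eta)$, with $k\eta=2\Lambda y$. Up to a constant phase,

$$
\mathcal T=4\int_1^\infty\frac{dy}{y^4}\,W\,e^{2i\Lambda y}\left(1+\frac i{2\Lambda y}\right). \tag{5.1}
$$

### 5.1 Modes Inside the Horizon at Exit ($k\gg k_e$)

For large $\Lambda$ the integral is controlled by its endpoint. Since $dq/ds=-3q$, we have $\mathsf b_1-A\simeq3q_e(2-d\mathsf b_1/dq)\,s$. Equation (3.4) then gives $2W\simeq\sqrt{C/s}$, with $C$ defined below. Using $|\int_0^\infty ds\,s^{-1/2}e^{i\Lambda s}|^2=\pi/\Lambda$, we find

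$$
|\mathcal T|^2=\pi C\,\frac{k_e}k\left[1+O\!\left(\frac{k_e^2}{k^2}\right)\right],\qquad C=\frac{c}{3q\,(2-d\mathsf b_1/dq)}\bigg|_{q_e}. \tag{5.2}
$$

The term of order $1/\Lambda$ in $\mathcal T$ is imaginary relative to the leading term, so it drops out of the modulus.

The constant follows from the standard series [18]

$$
\mathsf b_1(q)=1-q-\frac{q^2}8+\frac{q^3}{64}-\dots,\qquad \mathsf a_1(q)=\mathsf b_1(-q).
$$

For $\mu\ll1$ they give $q_e=0.3290$, $\mathsf b_1=0.6580$, $d\mathsf b_1/dq=-1.077$ and $\mathsf a_1-\mathsf b_1=0.6569$. With $\mathsf a_j=\mathsf b_j=j^2$, the product in Eq. (3.4) is $\cos^2(\pi\sqrt{\mathsf b_1}/2)/(1-\mathsf b_1)^2=0.7304$. The shifts $q^2/[2(j^2-1)]$ of the characteristic values raise it by $0.2\%$. Hence

$$
c=0.195,\qquad C=0.064,\qquad \epsilon=0.66\sqrt{\lambda/\sigma}. \tag{5.3}
$$

These values change by less than $1\%$ at $\mu=0.08$, the benchmark of Ref. [5].

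As a check, we linearize $\nu^2$ in Eq. (3.7), which makes each mode a single Airy function. The identity [19]

$$
\left|\int dx\,e^{i\ell x}\,\mathrm{Ai}(x+x_1)\,\mathrm{Ai}(x+x_2)\right|^2=\frac1{4\pi|\ell|}
$$

reproduces $\pi C/\Lambda$. It also shows why the different exit times of the two modes affect only the phase.

The stationary point of Eq. (4.6) identifies the emission process. It satisfies

$$
\frac{k}{am}=|\nu_p\pm\nu_{p'}| . \tag{5.4}
$$

The upper sign is quasi-energy conservation in $\phi\phi\to\chi\chi h$. The lower sign is Cherenkov emission, which is allowed because the Floquet group velocity $2pW/(am)$ diverges at the edge. The no-go result of Ref. [3] does not apply, since this dispersion relation is not particle-like.

### 5.2 Modes Outside the Horizon at Exit ($k\ll k_e$)

For these modes $\psi_k\propto1/y$ while the source is significant. Therefore

$$
|\mathcal T|=4I\,|\psi_k(t_e)|,\qquad I=\int_1^\infty\frac{dy}{y^5}\,W , \tag{5.5}
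$$

where $I$ depends only on $\mu$. If $k\gg k_{\rm reh}$, then $|\psi_k(t_e)|=k_e/2k$.

If $k\ll k_{\rm reh}$, we need the superhorizon solution that tends to one in the radiation era. Up to a phase it is

$$
\psi_k=a\,a_{\rm reh}k_{\rm reh}\int_\eta^\infty\frac{d\eta'}{a^2(\eta')} .
$$

In the matter era the integral equals $\eta/3a^2$. Using $a_{\rm reh}/a_e=k_e^2/k_{\rm reh}^2$, we obtain $|\psi_k(t_e)|=2k_e/3k_{\rm reh}$, whatever the shape of the reheating transition.

## 6 Gravitational Wave Signals

### 6.1 Spectral Shape and Reheating Temperature

Collecting the three limits,

$$
\Omega_{\rm GW}\simeq6\pi\,r_\chi^2\,\Sigma(K)\times
\begin{cases}
\dfrac{64}9\,I^2K^3, & k\ll k_{\rm reh},\\[8pt]
4I^2\,\dfrac{a_e}{a_{\rm reh}}\,\epsilon^2K, & k_{\rm reh}\ll k\ll k_e,\\[8pt]
\pi C\,\dfrac{a_e}{a_{\rm reh}}\,\epsilon K^2, & k\gg k_e .
\end{cases} \tag{6.1}
$$

The function $\Sigma$ is flat for $K$ below the width of $\mathcal P$, and it cuts off the spectrum above that scale. The last two asymptotes cross at $k=4I^2k_e/\pi C$. Since $C$ is small, the full integral (5.1) should be used at moderate $\sigma/\lambda$.

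As an illustration, take $\mathcal P\propto e^{-\kappa^2/\kappa_0^2}$ with $\kappa_0\gg\epsilon$. Then $\Sigma=\frac12(2\pi)^{-3/2}\kappa_0\,e^{-K^2/2\kappa_0^2}$, and for $k\gg k_e$

$$
\Omega_{\rm GW}=\frac{3\sqrt{2\pi}}4\,C\,\frac{a_e}{a_{\rm reh}}\,\epsilon\,r_\chi^2\,\kappa_0\,K^2e^{-K^2/2\kappa_0^2}. \tag{6.2}
$$

The peak lies at $K=\sqrt2\,\kappa_0$.

Equation (6.1) differs from Ref. [5] in two scalings, and both differences can be traced.

*Infrared slope.* The radiation-era transfer function of Ref. [5] contains a cosine term and a sine term, the latter multiplied by $k_{\rm reh}/k$. The sine term is dropped there, but it dominates for $k\ll k_{\rm reh}$. Restoring it multiplies the spectrum by $(k_{\rm reh}/k)^2$ and turns $f^5$ into the causal slope $f^3$.

*Reheating temperature.* We have $a_e/a_{\rm reh}\propto T_{\rm reh}^{4/3}$ and $k_{\rm reh}/k_e\propto T_{\rm reh}^{2/3}$. The peak therefore scales as $T_{\rm reh}^{4/3}$, which is the usual dilution during matter domination, and $\Omega_{\rm GW}(k_{\rm reh})\propto T_{\rm reh}^2$. The exponent $8/3$ in Ref. [5] is that of their time factor at $k_{\rm reh}$. Their spectral integral, which is proportional to $1/k$, supplies a further factor $T_{\rm reh}^{-2/3}$.

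### 6.2 Total Energy and Upper Bound

Consider a distribution of fixed shape with $\kappa\sim\delta\gg\epsilon$. The last line of Eq. (6.1) then gives the total energy, with relative error $O(\delta+\epsilon/\delta)$. Since $\kappa_\perp=|\boldsymbol\kappa\times\boldsymbol\kappa'|/K$,

$$
\Omega_{\rm tot}\equiv\int\frac{dk}k\,\Omega_{\rm GW}=\frac{3\pi}2\,C\,\frac{a_e}{a_{\rm reh}}\,\epsilon\,r_\chi^2\left\langle\frac{|\boldsymbol\kappa\times\boldsymbol\kappa'|^4}{|\boldsymbol\kappa+\boldsymbol\kappa'|^5}\right\rangle , \tag{6.3}
$$

where the two momenta are drawn independently from $\mathcal P$.

Let $\kappa_<$ and $\kappa_>$ be the smaller and larger moduli, and let $x$ be the cosine of the relative angle. The factor $|\boldsymbol\kappa+\boldsymbol\kappa'|^{-5}$ generates the Gegenbauer polynomials of index $5/2$. They are orthogonal with the weight $(1-x^2)^2$, which the numerator supplies. Only the constant polynomial survives the angular average, and $\frac12\int_{-1}^1(1-x^2)^2dx=\frac8{15}$. We obtain the sum rule

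$$
\Omega_{\rm tot}=\frac{4\pi}5\,C\,\frac{a_e}{a_{\rm reh}}\,\epsilon\,r_\chi^2\left\langle\frac{\kappa_<^4}{\kappa_>}\right\rangle . \tag{6.4}
$$

Since $\kappa_<^4/\kappa_>\le(\kappa\kappa')^{3/2}$, at the same order

$$
\Omega_{\rm tot}\le\frac{4\pi}5\,C\,\frac{a_e}{a_{\rm reh}}\,\epsilon\,r_\chi^2\,\big\langle\kappa^{3/2}\big\rangle^2 . \tag{6.5}
$$

The constant is optimal among momentum distributions, because equality is approached by a thin shell.

### 6.3 Present-Day Signal

We take $m=1.6\times10^{13}$ GeV, $g_{\rm reh}=106.75$ and $\mu\ll1$, and assume no later entropy release. The present abundance is then $\Omega_{\rm GW,0}h^2=1.6\times10^{-5}\,\Omega_{\rm GW}$. At $\sigma/\lambda=4000$ and $T_{\rm reh}=10^{13}$ GeV, one has $a_e/a_{\rm reh}=8.9\times10^{-3}$. This gives

$$
f\simeq2.7\times10^8\,K\left(\frac{T_{\rm reh}}{10^{13}\,{\rm GeV}}\right)^{1/3}\left(\frac{\sigma/\lambda}{4000}\right)^{1/3}{\rm Hz}, \tag{6.6}
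$$

$$
\Omega_{\rm tot,0}h^2\simeq2.4\times10^{-10}\,r_\chi^2\left\langle\frac{\kappa_<^4}{\kappa_>}\right\rangle\left(\frac{T_{\rm reh}}{10^{13}\,{\rm GeV}}\right)^{4/3}\left(\frac{\sigma/\lambda}{4000}\right)^{-1/6}. \tag{6.7}
$$

The strong dependence on the portal coupling enters through the abundance $r_\chi$. The bare mass barely enters the prefactor, in line with the weak mass dependence found numerically in Ref. [5]. The signal remains at ultra-high frequencies.

## 7 Conclusions

We have reduced the unequal-time GW integral for a portal-coupled spectator to the master formula (4.11), with an error that is uniform from the infrared tail through the peak. The time factor is fixed by the Mathieu characteristic exponent. At high frequencies it is controlled by the exit from the last instability band, which gives the $f^2$ law with $C\simeq0.064$. The total energy obeys the sum rule (6.4) and the sharp bound (6.5).

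The result has definite limits. The final occupation numbers remain an input. We have derived the order of the error but not its coefficient, and we have not tested the formula numerically. The derivation does not cover sizable self-interaction, inflaton fragmentation or nearly instantaneous reheating. In particular, it does not apply to the strongly backreacting point $\sigma/\lambda=10^4$ of Ref. [5].

A comparison with lattice simulations at $\sigma/\lambda$ of a few thousand would measure the subleading terms. It would also be useful to extend the band-edge calculation to inflaton fluctuations and to the metric-sourced channel.

## References

[1] L. Kofman, A. Linde and A. A. Starobinsky, Phys. Rev. D **56** (1997) 3258.

[2] S. Y. Khlebnikov and I. I. Tkachev, Phys. Rev. D **56** (1997) 653.

[3] J.-F. Dufaux, A. Bergman, G. Felder, L. Kofman and J.-P. Uzan, Phys. Rev. D **76** (2007) 123517, arXiv:0707.0875.

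[4] D. G. Figueroa and F. Torrentí, JCAP **10** (2017) 057, arXiv:1707.04533.

[5] M. A. G. Garcia, Á. García-Vega and S. Verner, *Gravitational Waves from Matter Perturbations of Spectator Scalar Fields*, arXiv:2604.05078.

[6] C. Armendariz-Picon, arXiv:1905.05724.

[7] N. Bernal, Q.-f. Wu, X.-J. Xu and Y. Xu, arXiv:2601.20939.

[8] J. M. Cline and Y. Xu, arXiv:2605.16201.

[9] H. Lai and A. Ota, arXiv:2606.16296.

[10] R.-G. Cai, S. Pi and M. Sasaki, arXiv:1909.13728.

[11] A. Hook, G. Marques-Tavares and D. Racco, arXiv:2010.03568.

[12] I. Zlatev, G. Huey and P. J. Steinhardt, arXiv:astro-ph/9709006.

[13] V. A. Koutvitsky and E. M. Maslov, arXiv:1901.09914.

[14] V. S. Buslaev, *Adiabatic perturbation of a periodic potential*, Theor. Math. Phys. **58** (1984) 153.

[15] W. Magnus and S. Winkler, *Hill's Equation*, Interscience (1966), Ch. 2.

[16] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press (1974), Ch. 11.

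[17] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer (1983), Sec. 7.7.

[18] *NIST Digital Library of Mathematical Functions*, Sec. 28.6.

[19] O. Vallée and M. Soares, *Airy Functions and Applications to Physics*, Imperial College Press (2004).
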